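\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\title[Nonlinear Schr\"odinger equation]{Nonlinear Schr\"odinger equation with
nonnegative potentials: a sharp condition for concentration on spheres and other orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct positive solutions of
\[
 -\eps^2\Delta u+V(x)u=K(x)f(u)
\]
which concentrate, as $\eps\to0$, on a $k$-dimensional sphere or, more generally, on an
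orbit of a compact group preserving $V$ and $K$. The nonlinearity is of Berestycki--Lions
type. The orbit is a local minimum of an auxiliary potential, or a local maximum when the
limit equation has a unique positive solution. Away from the orbit we only require one
positive supersolution outside a compact set, a condition which is also necessary for power
nonlinearities. For radial potentials it reduces to an integral test.
\end{abstract}

\maketitle

\section{Introduction}

Time-harmonic solutions of the focusing nonlinear Schr\"odinger equation are described by
the elliptic problem
\begin{equation}\label{power}
 -\eps^2\Delta u+V(x)u=u^p,\qquad u>0,\qquad x\in\R^N,
\end{equation}
where $\eps$ is proportional to the Planck constant. For small $\eps$, this problem may
have solutions that concentrate near a point or near a submanifold. Without symmetry,
concentration on a submanifold has been obtained under nondegeneracy assumptions and for
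nonresonant values of $\eps$ \cite{DKW,MSY}. If $V$ is radial, spheres carry solutions for
all small $\eps$, and their radii are determined by
\[
 M(r):=r^{N-1}V(r)^{\frac{p+1}{p-1}-\frac12}.
\]
This is due to Ambrosetti, Malchiodi and Ni \cite{AMN}. Ambrosetti and Ruiz \cite{AR}
treated the isolated local extrema of $M$ when $V$ is positive, bounded in $C^1$ and decays
at most quadratically. For minima, much more general potentials are allowed.

\begin{theorem}[Bonheure--Di Cosmo--Van Schaftingen \cite{BDV}]\label{thm:old}
Let $N\ge3$, $p>1$, and let $V\in C(\R^N\setminus\{0\})$ be radial and nonnegative. Suppose
that $p>\frac N{N-2}$ or $\liminf_{\abs x\to\infty}\abs x^2V(x)>0$. Then every isolated local
minimum point $r^*$ of $M$ with $M(r^*)>0$ is the radius of a sphere on which solutions of
\eqref{power} concentrate as $\eps\to0$.
\end{theorem}

The main theorem of \cite{BDV} covers spheres of every dimension $1\le k\le N-1$ and
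right-hand sides $K(x)f(u)$. It requires the Ambrosetti--Rabinowitz condition, the
monotonicity of $f(s)/s$, and one of three pointwise bounds on $V$ and $K$ at infinity and
at the origin. Nodal and magnetic versions appear in \cite{FP,BCN}.

More is known about concentration at points. Byeon and Jeanjean \cite{BJ,BJT} reached the
Berestycki--Lions conditions on $f$ at local minima of $V$. For $C^1$ potentials with
$\inf V>0$, this was extended to local maxima in \cite{BT,Z}. Fast decaying potentials were
treated at minima in \cite{MVS} and at maxima in \cite{DV}. Bae and Byeon \cite{BB} combined
general nonlinearities with decaying potentials at minimum points, and found a threshold on
the size of $V$ at infinity between existence and nonexistence. To our knowledge, the
available conditions for existence are pointwise bounds, and none of them is both necessary
and sufficient, even for concentration at points.

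We give such a condition. In the simplest situation it takes the following form.

\begin{theorem}\label{thm:special}
Let $N\ge3$, $p>1$, and let $V\in C(\R^N\setminus\{0\})$ be radial and nonnegative, with
$\limsup_{\abs x\to\infty}\abs x^2V(x)<\infty$. Suppose that $M$ has a strict local minimum
or maximum at $r^*$ and that $M(r^*)>0$. The following are equivalent.
\begin{enumerate}[(i)]
\item For some $\eps>0$, \eqref{power} has a solution outside some ball.
\item For all small $\eps$, \eqref{power} has a radial solution in $\R^N\setminus\{0\}$, and
these solutions concentrate on the sphere $\abs x=r^*$.
\item One of the following holds:
\begin{align*}
 &p>\tfrac N{N-2};\\
 &p=\tfrac N{N-2}\quad\text{and}\quad
   \liminf_{R\to\infty}\frac1{\log\log R}\int_1^RrV(r)\,dr>0;\\
 &p<\tfrac N{N-2}\quad\text{and}\quad
   \liminf_{R\to\infty}\frac1{\log R}\int_1^RrV(r)\,dr>0.
\end{align*}
\end{enumerate}
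\end{theorem}

For example, a potential equal to $\abs x^{-2}(\sin\log\abs x)_+$ near infinity is admissible
for every $p>1$, although it vanishes on infinitely many annuli.

Theorem~\ref{thm:special} is deduced from Theorem~\ref{thm:main}, which improves the main
theorem of \cite{BDV} in four respects.
\begin{itemize}
\item The growth conditions are replaced by a single condition, which is necessary for
power nonlinearities.
\item The Ambrosetti--Rabinowitz and monotonicity conditions are removed, and $f$ may change
sign.
\item Local maxima are allowed, with merely continuous potentials, when the limit equation
has a unique positive solution. This uniqueness holds for $f(s)=s^p$, and for every
admissible $f$ when $k=N-1$.
\item Spheres are replaced by orbits of any compact group of linear isometries.
\end{itemize}

We use the penalization method of del Pino and Felmer \cite{DF}, adapted to decaying
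potentials in \cite{BVS,MVS}. The idea of deriving the penalization from a supersolution is
due to Moroz and Van Schaftingen \cite{MVS2}, who applied it to explicit supersolutions of
the Choquard equation. Here one arbitrary supersolution, for one value of $\eps$, turns out
to be enough, and the resulting penalization potential need not be a compact perturbation.
Critical points are found by the local deformation of \cite{BJ}, with a degree argument for
a barycentre and a Pohozaev functional as in \cite{BT,Z}.

\section{Assumptions and main result}\label{sec:main}

Let $N\ge2$, let $\Gamma$ be a closed subgroup of $\mathbf O(N)$, and let
$\Omega\subset\R^N$ be a connected $\Gamma$-invariant open set. We consider
\begin{equation}\label{eq}
 -\eps^2\Delta u+V(x)u=K(x)f(u)\qquad\text{in }\Omega.
\end{equation}
Solutions and supersolutions are $C^1$ functions that satisfy the equation or inequality
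weakly.

\subsection{The potentials}\label{ss:pot}
The functions $V,K\in C(\Omega)$ are nonnegative and $\Gamma$-invariant. Fix $x_0\in\Omega$,
with isotropy group $\Gamma_0$, and put
\[
 k:=\dim\Gamma x_0,\qquad n:=N-k\ge1.
\]
The normal space to $\Gamma x_0$ at $x_0$ is a linear subspace containing $x_0$; we identify
it with $\R^n$. Let $E\subset\R^n$ be the subspace fixed by $\Gamma_0$. A \emph{slice} is a
$\Gamma_0$-invariant open subset $S$ of $\R^n\cap\Omega$ such that the action induces a
diffeomorphism from $\Gamma\times_{\Gamma_0}S$ onto an open set $\Gamma S$. By the slice
theorem \cite{Br}, small balls of $\R^n$ centred at $x_0$ are slices. We fix a slice $S$ and
a nonempty compact set $D\subset S\cap E$ on which $V>0$ and $K>0$. The boundary
$\partial D$ is taken in $E$.

The setting of \cite{BDV} is $\Omega=\R^N\setminus\{0\}$ and
$\Gamma=\mathbf O(\mathcal H)\times\mathbf O(\mathcal H^\perp)$, with
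$\dim\mathcal H=N-k-1$. For a unit vector $x_0\in\mathcal H^\perp$, one has $E=\R x_0$, and
the half-space $S=\mathcal H+(0,\infty)x_0$ is a slice. The orbits of the points of $D$ are
then $k$-spheres. Other groups give products of spheres or Stiefel manifolds, for instance,
and the trivial group gives points.

\subsection{The nonlinearity}
Let $f:\R\to\R$ be continuous and vanish on $(-\infty,0]$, and let $F(s):=\int_0^sf$. For
$a,b>0$ put $\Phi_{a,b}(s):=bF(s)-\frac a2s^2$. We call $(a,b)$ \emph{admissible} if
$\Phi_{a,b}$ takes a positive value and, when $n=1$, if in addition $\Phi_{a,b}'(\zeta)>0$ at
the first positive zero $\zeta$ of $\Phi_{a,b}$. We assume:
\begin{itemize}
\item[$(f_1)$] $f(s)=O(s^q)$ as $s\to0^+$, for some $q>1$;
\item[$(f_2)$] $f(s)=O(s^p)$ as $s\to\infty$, for some $p>1$ with $(n-2)p<n+2$;
\item[$(f_3)$] $(V(y),K(y))$ is admissible for every $y\in D$.
\end{itemize}
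The admissible pairs form an open set. The Ambrosetti--Rabinowitz condition
$0<\theta F(s)\le sf(s)$, with $\theta>2$, makes every pair admissible.

\subsection{The growth condition}\label{ss:growth}
Our only assumption far from $\Gamma D$ is the following.
\begin{itemize}
\item[$(\mathcal G)$] There are a compact set $\Sigma\subset\Omega$, a number $\lambda>0$ and
a positive function $U\in C^1(\Omega\setminus\Sigma)$ such that
\[
 -\Delta U+\lambda VU\ge KU^q\qquad\text{in }\Omega\setminus\Sigma.
\]
\end{itemize}
The inequality persists when $\lambda$ increases, and a positive constant in front of $K$
can be absorbed by multiplying $U$ by a constant. Consequently the growth conditions of
\cite{BDV} imply $(\mathcal G)$. They are listed below, up to constants, each with a suitable
$U$; one takes first $m$ and then $\lambda$ large.
\[
\begin{array}{lll}
\abs x\to\infty:& K\lesssim\abs x^{(N-2)q-N-\delta},\ \delta>0
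   & U=\abs x^{2-N}(1-\abs x^{-\delta})\\
 & V\gtrsim\abs x^{-2},\ K\lesssim\abs x^\sigma & U=\abs x^{-m}\\
 & V\gtrsim\abs x^{2\delta-2},\ K\lesssim e^{\sigma\abs x^\delta},\ \delta>0
   & U=e^{-m\abs x^\delta}\\[2pt]
\abs x\to0:& K\lesssim\abs x^{\delta-2},\ \delta>0 & U=1-\abs x^\delta\\
 & V\gtrsim\abs x^{-2},\ K\lesssim\abs x^\sigma & U=\abs x^{m}\\
 & V\gtrsim\abs x^{-2\delta-2},\ K\lesssim e^{\sigma\abs x^{-\delta}},\ \delta>0
   & U=e^{-m\abs x^{-\delta}}
\end{array}
\]

\subsection{The auxiliary potential}
For an admissible pair $(a,b)$, the limit equation is
\begin{equation}\label{lim}
 -\Delta w+aw=bf(w),\qquad w\in H^1(\R^n),
\end{equation}
and its functional is $\mathcal I_{a,b}(v):=\int_{\R^n}\frac12\abs{\nabla v}^2-\Phi_{a,b}(v)$.
Nontrivial solutions are positive, by the maximum principle. Let $\mathcal E(a,b)$ be the
infimum of their energies; the solutions that achieve it are the \emph{ground states}. Put
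\[
 P_{a,b}(v):=\begin{cases}
 \frac{n-2}2\int_{\R^n}\abs{\nabla v_+}^2-n\int_{\R^n}\Phi_{a,b}(v_+)&\text{if }n\ge2,\\
 \zeta-\sup v&\text{if }n=1.\end{cases}
\]
We omit the indices when they are clear.

\begin{lemma}\label{lem:known}
Ground states exist. Up to a translation, each ground state $w$ is radial and nonincreasing,
and $P(w)=0$. If $v_+\ne0$ and $P(v)=0$, then $\mathcal I(v)\ge\mathcal E$. If $n=1$, the
nontrivial solution of \eqref{lim} is unique up to translations.
\end{lemma}

\begin{proof}
For $n\ge2$, see \cite{BL,BGK} for the existence and the Pohozaev identity, and \cite{BJM}
for the symmetry and monotonicity. By \cite{JT}, $\mathcal E$ is the minimum of $\mathcal I$
among the nonzero functions that satisfy the Pohozaev identity. We apply this to $v_+$ and
use $\mathcal I(v)\ge\mathcal I(v_+)$.

For $n=1$, a solution satisfies $\frac12w'^2+\Phi(w)=0$. Hence $\max w=\zeta$, one has
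$w''<0$ where $w=\zeta$, and $w'\neq0$ where $0<w<\zeta$. Up to a translation, $w$ is
therefore given by
\begin{equation}\label{ode}
 \abs x=\int_{w(x)}^\zeta(-2\Phi)^{-1/2},
\end{equation}
and this formula does define a solution. If $\sup v=\zeta$, then
$\mathcal I(v)\ge\int\abs{v'}\sqrt{-2\Phi(v)}\ge2\int_0^\zeta\sqrt{-2\Phi}=\mathcal I(w)$.
\end{proof}

For $y\in S\cap E$ near $D$, the auxiliary potential is
\[
 \mathcal M(y):=\vol_k(\Gamma y)\,\mathcal E\bigl(V(y),K(y)\bigr).
\]
It is continuous, by Lemma~\ref{lem:compact} below. We assume one of the following:
\begin{itemize}
\item[$(\mathcal M_1)$] $c:=\min_D\mathcal M<\min_{\partial D}\mathcal M$;
\item[$(\mathcal M_2)$] $c:=\max_D\mathcal M>\max_{\partial D}\mathcal M$, and for each
$y\in D$ the positive solution of \eqref{lim} with $(a,b)=(V(y),K(y))$ is unique up to
translations.
\end{itemize}
The uniqueness in $(\mathcal M_2)$ holds if $n=1$, and if $f(s)=s^p$ \cite{GNN,Kw}. No
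nondegeneracy is assumed. Let $H^1_V(\Omega)$ be the completion of $C_c^\infty(\Omega)$ for
the norm $(\int_\Omega\abs{\nabla u}^2+Vu^2)^{1/2}$.

\begin{theorem}\label{thm:main}
Assume $(f_1)$--$(f_3)$, and $(\mathcal M_1)$ or $(\mathcal M_2)$.

\emph{(a)} If $(\mathcal G)$ holds, then for every small $\eps>0$ equation \eqref{eq} has a
positive $\Gamma$-invariant solution $u_\eps\in H^1_V(\Omega)$. There are points
$y_\eps\in D$ such that
\begin{gather*}
 \lim_{\eps\to0}\mathcal M(y_\eps)=c,\qquad\liminf_{\eps\to0}u_\eps(y_\eps)>0,\\
 \lim_{\eps\to0}\eps^{-n}\int_\Omega\tfrac12\bigl(\eps^2\abs{\nabla u_\eps}^2+Vu_\eps^2\bigr)
 -KF(u_\eps)=c,
\end{gather*}
and constants $C,\nu>0$ such that, for every $x\in\Omega$,
\begin{equation}\label{decay}
 u_\eps(x)\le C\exp\Bigl(-\frac\nu\eps\,
 \frac{\dist(x,\Gamma y_\eps)}{1+\dist(x,\Gamma y_\eps)}\Bigr)(1+\abs x^2)^{-\frac{N-2}2}.
\end{equation}

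\emph{(b)} Suppose that $f(s)/s^q$ has a positive lower bound on each interval $(0,t]$. If
$(\mathcal G)$ fails, then \eqref{eq} has no bounded positive solution for any $\eps>0$. If
$f(s)=s^q$, it then has no positive solution at all.
\end{theorem}

Under the hypotheses of \cite[Theorem 3]{BDV}, assertion (a) applies with $D$ the
intersection of the half-line $(0,\infty)x_0$ with the closure of the localizing set of that
theorem. One difference of formulation should be noted. The concentration point in
\cite{BDV} is stated to be a maximum point of $u_\eps$, whereas $y_\eps$ is the centre of the
limiting profile. By \eqref{decay}, the maximum points are within $O(\eps)$ of
$\Gamma y_\eps$. If the ground states are strictly decreasing, as they are in \cite{BDV},
then \eqref{uniform} below improves this to $o(\eps)$, which is the precision obtained in
\cite[\S4]{BDV}. We also note that for $k=0$, $K\equiv1$ and $C^1$ potentials with
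$\inf V>0$, the results of \cite{BT,Z} on maxima need no uniqueness, and are not contained in
ours.

Section~\ref{sec:pen} sets up the penalized problem. Section~\ref{sec:asy} analyses its almost
critical points and produces a solution. In Section~\ref{sec:bar} we return to \eqref{eq} by
means of barriers, and Section~\ref{sec:rad} treats radial potentials. In
Sections~\ref{sec:pen}--\ref{sec:bar} the hypotheses of Theorem~\ref{thm:main}(a) are in
force, and $C$ denotes positive constants independent of $\eps$.

\section{The penalization scheme}\label{sec:pen}

Since $\Omega$ is connected and $V$ is positive on a ball, Poincar\'e's inequality shows that
$H^1_V(\Omega)$ embeds continuously in $H^1_{\mathrm{loc}}(\Omega)$. This holds for $N=2$ as
well. We shall use the following comparison principle.

\begin{proposition}\label{prop:comp}
Let $H\in C(\Omega)$ be nonnegative and such that
\begin{equation}\label{hardy}
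 \int_\Omega Hu^2\le\frac12\int_\Omega\eps^2\abs{\nabla u}^2+Vu^2
 \qquad\text{for all }u\in H^1_V(\Omega),
\end{equation}
and put $\mathcal L:=-\eps^2\Delta+V-H$. Let $\Sigma\subset\Omega$ be compact, let
$u\in H^1_V(\Omega)\cap C(\Omega)$, and let $w\ge0$ be of class $C^1$ near
$\Omega\setminus\operatorname{int}\Sigma$. If $\mathcal Lu\le0\le\mathcal Lw$ in
$\Omega\setminus\Sigma$ and $u<w$ on $\partial\Sigma$, then $u\le w$ in
$\Omega\setminus\Sigma$.
\end{proposition}

\begin{proof}
The bilinear form $B$ of $\mathcal L$ is an equivalent scalar product on $H^1_V(\Omega)$.
Take $\varphi_j\to u$ in $H^1_V(\Omega)$, with compact support and with $\varphi_j=u$ near
$\Sigma$. Then $\psi_j:=(\varphi_j-w)_+\one_{\Omega\setminus\Sigma}$ is an $H^1$ function with
compact support in $\Omega\setminus\Sigma$, and
\[
 B(\psi_j,\psi_j)=B(\varphi_j-w,\psi_j)\le B(\varphi_j-u,\psi_j).
\]
Hence $\psi_j\to0$.
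\end{proof}

The supersolution in $(\mathcal G)$ can be made global, invariant and decaying. The last step
of the proof is a concave change of unknown in the spirit of Brezis and Cabr\'e \cite{BC}.

\begin{lemma}\label{lem:U}
There is a positive $\Gamma$-invariant function $U\in C^1(\Omega)$ such that
\[
 -\Delta U+\lambda VU\ge KU^q\quad\text{and}\quad U\le(1+\abs x^2)^{-\frac{N-2}2}
 \qquad\text{in }\Omega.
\]
\end{lemma}

\begin{proof}
Write $L:=-\Delta+\lambda V$, and let $U_0$ be the function given by $(\mathcal G)$. Take a
smooth $\theta:\Omega\to[0,1]$ which vanishes near $\Sigma$ and such that
$\Sigma_1:=\supp(1-\theta)$ is compact. Take a nonnegative $\varrho\in C_c^\infty(\Omega)$ with
$\varrho\ge1+\abs{2\nabla\theta\cdot\nabla U_0+U_0\Delta\theta}$ on $\Sigma_1$. The solution
$h\in H^1_V(\Omega)$ of $Lh=\varrho$ is positive and of class $C^1$. By
Proposition~\ref{prop:comp} with $H=0$, we have $h\le CU_0$ outside $\supp\varrho$. Thus
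$U_1:=\theta U_0+h$ satisfies
\[
 LU_1\ge\theta KU_0^q+\one_{\Sigma_1}\ge C^{-1}KU_1^q;
\]
on $\supp\varrho$ the last inequality follows from compactness. Multiply $U_1$ by a constant
and average over $\Gamma$. By Jensen's inequality, we obtain an invariant $U_2>0$ with
$LU_2\ge KU_2^q$ in $\Omega$.

The function
\begin{equation}\label{Theta}
 \Theta(s,t):=(s^{1-q}+t^{1-q})^{-\frac1{q-1}},\qquad s,t>0,
\end{equation}
is concave, increasing and homogeneous of degree one. It satisfies $\Theta\le t$ and
$\partial_s\Theta=(\Theta/s)^q$. Since $h_0:=(1+\abs x^2)^{-(N-2)/2}$ is superharmonic,
$U:=\Theta(U_2,h_0)$ satisfies
\[
 LU\ge\partial_s\Theta\,LU_2+\partial_t\Theta\,Lh_0\ge(U/U_2)^qKU_2^q=KU^q.\qedhere
\]
\end{proof}

From now on $U$ is this function and $\lambda\eps^2\le\frac12$. We define the penalization
potential
\[
 H_\eps:=\tfrac14\bigl(V+\eps^2KU^{q-1}\bigr).
\]
Testing the inequality for $U$ with $u^2/U$, where $u\in C_c^\infty(\Omega)$, gives
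$\int KU^{q-1}u^2\le\int\abs{\nabla u}^2+\lambda Vu^2$. Hence $H_\eps$ satisfies
\eqref{hardy}. Moreover,
\begin{equation}\label{Usuper}
 (-\eps^2\Delta+V-H_\eps)U\ge\tfrac34\eps^2KU^q+(\tfrac34-\lambda\eps^2)VU\ge0.
\end{equation}

Choose a $\Gamma_0$-invariant open set $S_0$ with $D\subset S_0\Subset S$, and a
$\Gamma_0$-invariant function $\chi\in C_c^\infty(S;[0,1])$, such that $\chi=1$ near
$\overline{S_0}$ and $V>0$ on $\supp\chi$. Put $\Lambda:=\Gamma S_0$. For $x\in\Lambda$, let
$g_\eps(x,s):=K(x)f(s)$. For $x\notin\Lambda$, let $g_\eps(x,s)$ be the point of the interval
$[-H_\eps(x)s_+,H_\eps(x)s_+]$ nearest to $K(x)f(s)$. Let
$G_\eps(x,s):=\int_0^sg_\eps(x,\cdot)$. By $(f_1)$ and $(f_2)$,
\begin{equation}\label{g}
 \abs{g_\eps(x,s)}\le H_\eps(x)\abs s+C\one_\Lambda(x)\abs s^p.
\end{equation}
On the space $X$ of $\Gamma$-invariant functions in $H^1_V(\Omega)$, we set
\[
 \norm u_\eps^2:=\eps^{-n}\int_\Omega\eps^2\abs{\nabla u}^2+Vu^2,\qquad
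 J_\eps(u):=\frac12\norm u_\eps^2-\eps^{-n}\int_\Omega G_\eps(x,u).
\]
Scalar products, distances and dual norms in $X$ refer to $\norm\cdot_\eps$.

We next express these quantities on the slice. There are a smooth function $m>0$ and a smooth
field $A$ of positive definite symmetric matrices on $S$, both compatible with the action of
$\Gamma_0$, such that for invariant functions $u$
\begin{equation}\label{slice}
 \int_{\Gamma S}u=\int_Su\,m,\qquad
 \abs{\nabla u}^2=A\nabla_Su\cdot\nabla_Su\ \text{ on }S,
\end{equation}
and
\begin{equation}\label{volume}
 m(y)\sqrt{\det A(y)}=\vol_k(\Gamma y)\qquad\text{for }y\in S\cap E.
\end{equation}
Indeed, let $\mathfrak m$ be an $\operatorname{Ad}\Gamma_0$-invariant complement of the Lie
algebra of $\Gamma_0$ in that of $\Gamma$. For $z\in S$, the space $\mathfrak mz$ is a
complement of $\R^n$ in $\R^N$, so the orthogonal projection
$B_z:(\mathfrak mz)^\perp\to\R^n$ is invertible. Since $\nabla u(z)\perp\mathfrak mz$, we can
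take $A(z)=(B_zB_z^*)^{-1}$. The density $m(z)$ is the product of $\abs{\det B_z}$, of the
Jacobian of $\mathfrak m\to\mathfrak mz$, and of the volume of $\Gamma/\Gamma_0$. When $z\in E$
its isotropy group is $\Gamma_0$, and the product of the last two factors is
$\vol_k(\Gamma z)$. (For spheres, $A$ is the identity and $m(x'+rx_0)$ is the volume of the
$k$-sphere of radius $r$.)

Let $Y$ be the space of $\Gamma_0$-invariant functions in $H^1(\R^n)$. For $y\in E$ we define
linear maps $T_{\eps,y}:Y\to X$ and $R_{\eps,y}:X\to Y$ by
\[
 T_{\eps,y}v(z):=\chi(z)\,v\Bigl(\frac{z-y}\eps\Bigr)\quad(z\in S),\qquad
 R_{\eps,y}u(z):=(\chi u)(y+\eps z)\quad(z\in\R^n).
\]
Here $T_{\eps,y}v$ is extended by invariance to $\Gamma S$, and by zero elsewhere. By
\eqref{slice}, both maps are bounded uniformly in $y$ and in $\eps\le1$. The Sobolev inequality
in $\R^n$ then gives
\begin{equation}\label{sob}
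 \eps^{-n}\int_\Lambda\abs u^{p+1}\le C\norm u_\eps^{p+1}.
\end{equation}
For fixed $\eps$, the embedding of $X$ in $L^{p+1}(\Lambda)$ is compact. By \eqref{hardy},
\eqref{g} and \eqref{sob}, $J_\eps$ is of class $C^1$, and $J_\eps'$ is bounded on bounded
sets uniformly in $\eps$.

Averaging test functions over $\Gamma$, we see that a critical point of $J_\eps$ solves
\begin{equation}\label{pen}
 -\eps^2\Delta u+Vu=g_\eps(x,u)\qquad\text{in }\Omega.
\end{equation}
This equation is subcritical on the slice, and has linear growth outside $\Lambda$. Hence
$u\in W^{2,r}_{\mathrm{loc}}(\Omega)$ for all $r<\infty$. Testing with $u_-$ gives $u\ge0$, and
$u>0$ if $u\neq0$ by the strong maximum principle.

The embedding of $X$ in $L^2(H_\eps\,dx)$ need not be compact. A sign argument takes the place
of compactness in the next proof.

\begin{proposition}\label{prop:PS}
For fixed $\eps$, every bounded sequence $(u_j)$ in $X$ with $J_\eps'(u_j)\to0$ has a
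convergent subsequence.
\end{proposition}

\begin{proof}
We may assume that $u_j\rightharpoonup u$ in $X$, and that $u_j\to u$ almost everywhere, in
$L^2_{\mathrm{loc}}(\Omega)$ and in $L^{p+1}(\Lambda)$. Then $J_\eps'(u)=0$, so that
$J_\eps'(u_j)u_j\to J_\eps'(u)u$. With $B$ the bilinear form of $-\eps^2\Delta+V-H_\eps$,
\begin{align*}
 \eps^nJ_\eps'(u_j)u_j=B(u_j,u_j)
 &+\int_{\Omega\setminus\Lambda}\bigl(H_\eps u_j^2-g_\eps(x,u_j)u_j\bigr)\\
 &+\int_\Lambda\bigl(H_\eps u_j^2-g_\eps(x,u_j)u_j\bigr).
\end{align*}
The last integral converges to the corresponding integral for $u$. The first one has a
nonnegative integrand, so Fatou's lemma gives $\limsup B(u_j,u_j)\le B(u,u)$. Since $B$ is an
equivalent scalar product, $u_j\to u$.
\end{proof}

\section{Asymptotics and existence of solutions}\label{sec:asy}

\subsection{The ground states}
We first construct short paths through the ground states. They are pieces of the paths used in
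\cite{JT,JT1,BJT}.

\begin{lemma}\label{lem:path}
Let $\mathcal K$ be a compact set of triples $(a,b,w)$, where $(a,b)$ is admissible and
$w\in H^1(\R^n)$ is a radial ground state of \eqref{lim}, and let $\delta>0$. There are radial
functions $\gamma(t)\in H^1(\R^n)$, nonnegative and nonzero, which depend continuously on
$(a,b,w,t)\in\mathcal K\times[-1,1]$ and satisfy
\begin{gather*}
 \norm{\gamma(t)-w}_{H^1}\le\delta,\qquad\mathcal I(\gamma(t))\le\mathcal E,\qquad
 \mathcal I(\gamma(\pm1))<\mathcal E,\\
 P(\gamma(-1))>0>P(\gamma(1)).
\end{gather*}
\end{lemma}

\begin{proof}
Put $e:=\int\abs{\nabla w}^2$. The small parameters $\tau$ and $\sigma$ below can be chosen
uniformly on $\mathcal K$, and each path is then reparametrized by $[-1,1]$.

If $n\ge3$, take $w(\cdot/t)$ with $\abs{t-1}\le\tau$. Since $P(w)=0$,
\[
 \mathcal I(w(\cdot/t))=\Bigl(\frac{t^{n-2}}2-\frac{n-2}{2n}t^n\Bigr)e,\qquad
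 P(w(\cdot/t))=\frac{n-2}2(t^{n-2}-t^n)e.
\]

If $n=2$, then $\int\Phi(w)=0$ and $\int\Phi'(w)w=e$. On the functions $sw(\cdot/t)$, at
$s=1$, we therefore have
\[
 \mathcal I=\mathcal E,\qquad P=0,\qquad
 \partial_s\mathcal I=(1-t^2)e,\qquad\partial_sP=-2t^2e.
\]
Fix $\tau$ small and then $\sigma$ small, and let $(s,t)$ describe the broken line through
$(1-\sigma,1-\tau)$, $(1,1-\tau)$, $(1,1+\tau)$ and $(1+\sigma,1+\tau)$.

If $n=1$, take $w(\abs x+\abs t)$ for $-\tau\le t\le0$. For $t<0$, this function has maximum
$w(t)<\zeta$ and energy $2\int_0^{w(t)}\sqrt{-2\Phi}<\mathcal E$. For $0<t\le\tau$, take the
function equal to $w(\abs x-t)$ for $\abs x\ge t$ and to $\zeta+t^4-x^4$ for $\abs x<t$. Its
maximum exceeds $\zeta$. Since $\Phi'(\zeta)>0$, its energy is at most
$\mathcal E+Ct^7-t^5/C<\mathcal E$.
\end{proof}

The next lemma is a version with varying coefficients of the compactness results of
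\cite{BJ,BJT}.

\begin{lemma}\label{lem:compact}
Let $(a_j,b_j)\to(a,b)$ be admissible pairs, and let $w_j$ be a radial ground state for
$(a_j,b_j)$. Then a subsequence of $(w_j)$ converges in $H^1(\R^n)$ to a ground state for
$(a,b)$. In particular, $\mathcal E$ is continuous.
\end{lemma}

\begin{proof}
If $n=1$, then $\zeta$ depends continuously on $(a,b)$. By \eqref{ode}, $(w_j)$ converges
locally uniformly, with a uniform exponential bound. The identity
$w_j'^2=-2\Phi_{a_j,b_j}(w_j)$ gives the convergence in $H^1$.

Let $n\ge2$, and let $\gamma$ be a path given by Lemma~\ref{lem:path} for one ground state for
$(a,b)$. For large $j$, $P_{a_j,b_j}$ changes sign along $\gamma$. By Lemma~\ref{lem:known},
$\limsup\mathcal E(a_j,b_j)\le\mathcal E(a,b)$. Thus
$\int\abs{\nabla w_j}^2=n\,\mathcal E(a_j,b_j)$ is bounded. If $n\ge3$, the Pohozaev identity
gives
\[
 \frac{a_j}2\int w_j^2\le b_j\int F(w_j)\le\frac{a_j}4\int w_j^2+C\int w_j^{\frac{2n}{n-2}},
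\]
so $(w_j)$ is bounded in $H^1$.

If $n=2$, suppose that $t_j:=\norm{w_j}_{L^2}\to\infty$ along a subsequence. The functions
$v_j:=w_j(t_j\,\cdot)$ are bounded in $H^1$ and satisfy
\[
 -t_j^{-2}\Delta v_j=\Phi_{a_j,b_j}'(v_j),\qquad b_j\int F(v_j)=\frac{a_j}2.
\]
Radial functions in $H^1$ embed compactly in $L^{p+1}$ \cite{St}. Hence a weak limit $v\ge0$
satisfies $\int F(v)>0$ and $\Phi_{a,b}'(v)=0$. This is impossible: $v$ is continuous off the
origin and tends to $0$ at infinity, while $\Phi'_{a,b}(s)<0$ for small $s>0$.

We may thus assume that $w_j\rightharpoonup w$, where $w$ solves \eqref{lim}. The same compact
embedding gives $\int f(w_j)w_j\to\int f(w)w$. Testing the equations with $w_j$ and $w$, we
obtain $w_j\to w$ in $H^1$. We also obtain $\norm{w_j}_{H^1}^2\le C\norm{w_j}_{H^1}^{p+1}$, so
$w\ne0$. Finally,
$\mathcal E(a,b)\le\mathcal I_{a,b}(w)=\lim\mathcal E(a_j,b_j)\le\mathcal E(a,b)$.
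\end{proof}

For $y\in E$ near $D$ and $v\in Y$, put $v^y:=v(A(y)^{1/2}\,\cdot)$, and define
\begin{align*}
 I_y(v)&:=m(y)\int_{\R^n}\tfrac12A(y)\nabla v\cdot\nabla v+\tfrac12V(y)v^2-K(y)F(v),\\
 P_y(v)&:=P_{V(y),K(y)}(v^y).
\end{align*}
By \eqref{volume}, $I_y(v)=\vol_k(\Gamma y)\,\mathcal I_{V(y),K(y)}(v^y)$. Hence
Lemma~\ref{lem:known} gives
\begin{equation}\label{poho}
 v_+\ne0\ \text{ and }\ P_y(v)=0\quad\Longrightarrow\quad I_y(v)\ge\mathcal M(y).
\end{equation}
Let $\mathcal W_y$ be the set of functions $w$ such that $w^y$ is a radial ground state for
$(V(y),K(y))$. Since $A(y)$ commutes with $\Gamma_0$, we have $\mathcal W_y\subset Y$. A
translate $w(\cdot-z)$ of such a function belongs to $Y$ only if $z\in E$. By
Lemma~\ref{lem:compact}, $\mathcal W:=\bigcup_{y\in D}\mathcal W_y$ is a compact subset of
$Y\setminus\{0\}$. Under $(\mathcal M_2)$, $\mathcal W_y$ consists of one function $w_y$,
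which depends continuously on $y\in D$. We set
\[
 D_0:=\{y\in D:\mathcal M(y)=c\},\qquad
 Z_\eps:=\{T_{\eps,y}w:y\in D,\ w\in\mathcal W\}.
\]
The compact set $D_0$ lies in the interior of $D$ relative to $E$.

\subsection{Almost critical points}
Let $\eps_j\to0$ and $y_j\to y\in D$ with $y_j\in E$. Write $T_j$, $R_j$, $J_j$ for
$T_{\eps_j,y_j}$, $R_{\eps_j,y_j}$, $J_{\eps_j}$. If $v_j\to v$ in $Y$, then
\begin{equation}\label{T1}
 R_jT_jv_j\to v,\qquad J_j(T_jv_j)\to I_y(v).
\end{equation}
If $\norm{u_j}_{\eps_j}$ is bounded and $R_ju_j\rightharpoonup v$, then for every
$\varphi\in Y$
\begin{equation}\label{T2}
 J_j'(u_j)T_j\varphi\to I_y'(v)\varphi,\qquad\text{and}\qquad
 (u_j,T_j\varphi)_{\eps_j}\to0\ \text{ if }v=0.
\end{equation}
When $v_j=v$ in \eqref{T1}, or $\varphi$ in \eqref{T2}, is smooth with compact support, these
assertions follow from \eqref{slice}, a change of variables and Rellich's theorem. The general
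case follows by density, since $T_j$, $R_j$ and $J_j'$ are uniformly bounded.

In the next two statements, $d_0>0$ is a sufficiently small constant independent of $\eps$.

\begin{proposition}[Convergence to a ground state]\label{prop:conv}
Suppose that $\eps_j\to0$ and
\[
 \dist(u_j,Z_{\eps_j})\le d_0,\qquad J_j(u_j)\to c,\qquad\norm{J_j'(u_j)}\to0.
\]
Along a subsequence, there are $y_j\in D$ with $y_j\to y\in D_0$, and $w\in\mathcal W_y$, such
that $\norm{u_j-T_{\eps_j,y_j}w}_{\eps_j}\to0$.
\end{proposition}

\begin{proof}
Choose $y_j\in D$ and $w_j\in\mathcal W$ with $\norm{u_j-T_jw_j}_{\eps_j}\le d_0$. We may
assume that $y_j\to y$, $w_j\to w_0$ and $R_ju_j\rightharpoonup v$. By \eqref{T1},
$\norm{v-w_0}_{H^1}\le Cd_0$, so $v\ne0$ if $d_0$ is small. By \eqref{T2} and averaging over
$\Gamma_0$, $v^y$ solves \eqref{lim} with $(a,b)=(V(y),K(y))$.

The remainder $r_j:=u_j-T_jv$ satisfies $\limsup\norm{r_j}_{\eps_j}\le Cd_0$ and
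$R_jr_j\rightharpoonup0$. Hence $(r_j,T_jv)_{\eps_j}\to0$. Approximating $v$ by smooth
compactly supported functions and using Rellich's theorem, we also get
\[
 \eps_j^{-n}\int_\Omega\bigl(H_{\eps_j}\abs{T_jv}+\one_\Lambda\abs{T_jv}^p\bigr)\abs{r_j}\to0.
\]
Therefore, by \eqref{g}, \eqref{hardy} and \eqref{sob},
\[
 o(1)=J_j'(u_j)r_j\ge\tfrac12\norm{r_j}_{\eps_j}^2-C\norm{r_j}_{\eps_j}^{p+1}-o(1).
\]
If $d_0$ is small, this forces $\norm{r_j}_{\eps_j}\to0$. By \eqref{T1}, $I_y(v)=c$.

Under $(\mathcal M_1)$ we have $c\le\mathcal M(y)\le I_y(v)=c$, so $v^y$ is a ground state.
Under $(\mathcal M_2)$, $v^y$ is a ground state by uniqueness. In both cases $y\in D_0$ and
$v=w(\cdot-z)$, with $w\in\mathcal W_y$ and $z\in E$. Thus $T_jv=T_{\eps_j,y_j+\eps_jz}w$, and
$y_j+\eps_jz\in D$ for large $j$ because $y$ is an interior point of $D$.
\end{proof}

The lower bound for the energy comes from a continuous projection onto the limit problem. Put
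$\mathcal O_\eps:=\{u\in X:\dist(u,Z_\eps)<d_0\}$.

\begin{lemma}[Lower estimate of the energy]\label{lem:proj}
For small $\eps$, there are continuous maps $\beta:\mathcal O_\eps\to E$ and
$\Pi:\mathcal O_\eps\to Y$ with the following properties, where $o(1)$ is uniform as
$\eps\to0$.
\begin{enumerate}[(i)]
\item If $y\in D$, $w\in\mathcal W$ and $\norm{u-T_{\eps,y}w}_\eps<d_0$, then
$\abs{\beta(u)-y}\le C\eps$.
\item For $u\in\mathcal O_\eps$, one has $(\Pi u)_+\neq0$ and
$I_{\beta(u)}(\Pi u)\le J_\eps(u)+o(1)$.
\item If $u=T_{\eps,y}v$ is as in \textup{(i)}, with $v$ in a fixed compact subset of $Y$, then
$P_{\beta(u)}(\Pi u)=P_y(v)+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\norm{T_{\eps,y}w-T_{\eps,y'}w'}_\eps\le2d_0$, then applying $R_{\eps,y}$ and \eqref{T1}
gives
\[
 \norm{w-w'(\cdot-(y'-y)/\eps)}_{H^1}\le Cd_0+o(1).
\]
Since $\mathcal W$ is compact and does not contain $0$, this implies $\abs{y-y'}\le C\eps$
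when $d_0$ and $\eps$ are small. Let $(\pi_i)$ be a locally finite partition of unity on
$\mathcal O_\eps$, subordinate to open balls of radius $d_0$ centred at points
$T_{\eps,y_i}w_i\in Z_\eps$. Then $\beta(u):=\sum_i\pi_i(u)y_i$ satisfies (i).

Take a radial $\eta\in C_c^\infty(B(0,2);[0,1])$, equal to $1$ on $B(0,1)$ and such that
$\sqrt{1-\eta^2}$ is smooth. Let $\eta_u$ be the invariant function equal to
$\eta((z-\beta(u))/\sqrt\eps)$ on $S$ and to $0$ outside $\Gamma S$. Put
\[
 \xi_u:=\sqrt{1-\eta_u^2},\qquad\Pi u:=R_{\eps,\beta(u)}(\eta_uu).
\]
Let $u,y,w$ be as in (i), and let $z:=(\beta(u)-y)/\eps$, which is bounded. Then
$\norm{\Pi u-w(\cdot+z)}_{H^1}\le Cd_0+o(1)$. As $w>0$, this gives $(\Pi u)_+\ne0$ for small
$d_0$. In the situation of (iii), $\norm{\Pi u-v(\cdot+z)}_{H^1}=o(1)$. Assertion (iii)
follows because $P_y(v)$ is continuous in $(y,v)$ and invariant under translations of $v$.

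It remains to compare the energies. Since $\eta_u^2+\xi_u^2=1$,
\[
 \norm{\eta_uu}_\eps^2+\norm{\xi_uu}_\eps^2-\norm u_\eps^2
 =\eps^{2-n}\int_\Lambda\bigl(\abs{\nabla\eta_u}^2+\abs{\nabla\xi_u}^2\bigr)u^2=O(\eps).
\]
By \eqref{g} and the inequality $1-\eta^{p+1}\le\frac{p+1}2(1-\eta^2)$,
\[
 G_\eps(x,u)-G_\eps(x,\eta_uu)\le\tfrac12H_\eps(\xi_uu)^2+C\one_\Lambda(\xi_uu)^2\abs u^{p-1}.
\]
By (i), \eqref{sob} and the compactness of $\mathcal W$,
\[
 \Bigl(\eps^{-n}\int_{\Lambda\cap\{\xi_u\ne0\}}\abs u^{p+1}\Bigr)^{\frac1{p+1}}\le Cd_0+o(1).
\]
H\"older's inequality, \eqref{hardy} and \eqref{sob} now yield
\[
 J_\eps(u)-J_\eps(\eta_uu)\ge\Bigl(\frac14-C\bigl(d_0+o(1)\bigr)^{p-1}\Bigr)
 \norm{\xi_uu}_\eps^2-O(\eps)\ge-O(\eps),
\]
provided $d_0$ and $\eps$ are small. Finally, on the slice $\eta_uu$ is supported in
$\overline{B(\beta(u),2\sqrt\eps)}\subset S_0$, and $\Pi u$ is bounded in $Y$. The uniform
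continuity of $m$, $A$, $V$ and $K$ gives $J_\eps(\eta_uu)=I_{\beta(u)}(\Pi u)+o(1)$.
\end{proof}

\subsection{Solutions of the penalized problem}

\begin{proposition}\label{prop:exist}
For small $\eps$, \eqref{pen} has a positive solution $u_\eps\in X$, and there are
$y_\eps\in D$ and $w_\eps\in\mathcal W$ such that, as $\eps\to0$,
\[
 J_\eps(u_\eps)\to c,\qquad\mathcal M(y_\eps)\to c,\qquad
 \norm{u_\eps-T_{\eps,y_\eps}w_\eps}_\eps\to0.
\]
\end{proposition}

\begin{proof}
Let $d:=d_0/2$ and, for $\alpha>0$,
\[
 \mathcal A_{\eps,\alpha}:=\{u\in X:\dist(u,Z_\eps)\le d,\ \abs{J_\eps(u)-c}\le\alpha\}.
\]
We shall show that, for every small $\alpha$, this set contains a critical point when $\eps$
is small enough. A diagonal argument and Proposition~\ref{prop:conv} then give the conclusion.

\emph{Step 1: a gradient estimate.} There is $\mu>0$ such that, for small $\eps$,
\begin{equation}\label{grad}
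 u\in\mathcal A_{\eps,\mu}\ \text{ and }\ \dist(u,Z_\eps)\ge d/2\quad\Longrightarrow\quad
 \norm{J_\eps'(u)}\ge\mu.
\end{equation}
Otherwise we would obtain a sequence contradicting Proposition~\ref{prop:conv}.

\emph{Step 2: the initial family.} Fix $y_*\in D_0$. Under $(\mathcal M_1)$, choose
$w_{y_*}\in\mathcal W_{y_*}$ and put
\[
 Q:=\{y_*\}\times[-1,1],\qquad Q_0:=\{y_*\}\times\{\pm1\}.
\]
Under $(\mathcal M_2)$, put
\[
 Q:=D\times[-1,1],\qquad Q_0:=(D\times\{\pm1\})\cup(\partial D\times[-1,1]).
\]
Lemma~\ref{lem:path}, after the change of variables $v\mapsto v^y$, provides a continuous map
$(y,t)\in Q\mapsto\gamma_y(t)\in Y$ and a number $\alpha_0>0$ such that
\begin{gather*}
 I_y(\gamma_y(t))\le c\ \text{ on }Q,\qquad I_y(\gamma_y(t))\le c-2\alpha_0\ \text{ on }Q_0,\\
 P_y(\gamma_y(-1))>0>P_y(\gamma_y(1)).
\end{gather*}
Taking $\delta$ small in that lemma, we ensure that $h(y,t):=T_{\eps,y}\gamma_y(t)$ satisfies
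$\norm{h(y,t)-T_{\eps,y}w_y}_\eps\le d/2$ for all $\eps\le1$.

Fix $0<\alpha\le\min\{\alpha_0,\mu\}$, and let $\alpha':=\min\{\alpha/2,\mu d/16\}$. By
\eqref{T1}, for small $\eps$ we have $J_\eps\circ h<c+\alpha'$ on $Q$ and
$J_\eps\circ h<c-\alpha$ on $Q_0$.

\emph{Step 3: the deformation.} Suppose that, for arbitrarily small $\eps$,
$\mathcal A_{\eps,\alpha}$ contains no critical point. By Proposition~\ref{prop:PS},
$\norm{J_\eps'}\ge\tau_\eps>0$ on this set. On the set of regular points, take a locally
Lipschitz vector field $\mathcal V$ with $\norm{\mathcal V}_\eps\le1$ and
$J_\eps'(u)\mathcal V(u)\ge\frac12\norm{J_\eps'(u)}$. Take a locally Lipschitz function
$\psi:X\to[0,1]$ which vanishes outside $\mathcal A_{\eps,\alpha}$, and equals $1$ where
$\dist(u,Z_\eps)\le3d/4$ and $\abs{J_\eps(u)-c}\le\alpha/2$. Let $\tilde h$ be the image of $h$
under the flow of $-\psi\mathcal V$ at time $4\alpha'/\tau_\eps$. Then $\tilde h=h$ on $Q_0$,
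and $\dist(\tilde h,Z_\eps)\le d$. Moreover,
\begin{equation}\label{low}
 J_\eps\circ\tilde h\le c-\alpha'\qquad\text{on }Q.
\end{equation}
Indeed, suppose that $J_\eps>c-\alpha'$ along a whole trajectory. If the trajectory stays
within distance $3d/4$ of $Z_\eps$, the energy drops by at least $2\alpha'$. If not, the
trajectory spends a time at least $d/4$ at distances between $d/2$ and $3d/4$, and by
\eqref{grad} the energy drops by at least $\mu d/8\ge2\alpha'$. Both alternatives are
incompatible with $J_\eps\circ h<c+\alpha'$.

\emph{Step 4: the intersection.} Put
$\mathfrak p:=P_{\beta(\tilde h)}(\Pi\tilde h)\in C(Q)$. For small $\eps$,
Lemma~\ref{lem:proj}(iii) gives $\mathfrak p(y,-1)>0>\mathfrak p(y,1)$.

Under $(\mathcal M_1)$, $\mathfrak p$ therefore vanishes at some point of $Q$. The value $u$ of
$\tilde h$ at this point satisfies $\dist(\beta(u),D)\le C\eps$, whence
$\mathcal M(\beta(u))\ge c-o(1)$.

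Under $(\mathcal M_2)$, Lemma~\ref{lem:proj}(i) also gives $\beta(\tilde h(y,t))=y+O(\eps)$ on
$Q_0$. Hence the linear homotopy between the maps
\[
 (y,t)\mapsto\bigl(\beta(\tilde h(y,t))-y_*,\,-\mathfrak p(y,t)\bigr)
 \quad\text{and}\quad(y,t)\mapsto(y-y_*,t)
\]
does not vanish on $Q_0$. This set contains the boundary of
$\operatorname{int}D\times(-1,1)$ in $E\times\R$, and the second map has degree $1$. So the
first map has a zero, at which $u=\tilde h(y,t)$ satisfies $\mathcal M(\beta(u))=c$.

In both cases $P_{\beta(u)}(\Pi u)=0$. By \eqref{poho}, Lemma~\ref{lem:proj}(ii) and
\eqref{low},
\[
 c-o(1)\le\mathcal M(\beta(u))\le I_{\beta(u)}(\Pi u)\le J_\eps(u)+o(1)\le c-\alpha'+o(1).
\]
Since $\alpha'$ does not depend on $\eps$, this is a contradiction.
\end{proof}

\section{Barrier functions}\label{sec:bar}

Let $u_\eps$, $y_\eps$ and $w_\eps$ be given by Proposition~\ref{prop:exist}. In this section
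$B(y,r)$ denotes a ball of $\R^n$.

\subsection{A linear inequality away from the orbit}

\begin{lemma}\label{lem:sub}
As $\eps\to0$,
\begin{equation}\label{uniform}
 \sup_{z\in S_0}\Bigl|u_\eps(z)-w_\eps\Bigl(\frac{z-y_\eps}\eps\Bigr)\Bigr|\to0.
\end{equation}
Moreover, $u_\eps$ is uniformly bounded on $\Lambda$, $\liminf_{\eps\to0}u_\eps(y_\eps)>0$, and
there is $\ell\ge1$ such that, for small $\eps$,
\begin{equation}\label{sub}
 (-\eps^2\Delta+V-H_\eps)u_\eps\le0\qquad\text{in }
 \Omega\setminus\Gamma\overline{B(y_\eps,\ell\eps)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $v_\eps:=R_{\eps,y_\eps}u_\eps$. By \eqref{T1}, $\norm{v_\eps-w_\eps}_{H^1}\to0$. By
\eqref{slice}, on each ball of radius $2$ centred in $(S_0-y_\eps)/\eps$, the function
$v_\eps$ solves a uniformly elliptic equation in divergence form. Its leading coefficients are
uniformly smooth, and its right-hand side is bounded by $C(v_\eps+v_\eps^p)$. Since $p$ is
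subcritical in dimension $n$, the usual bootstrap bounds $v_\eps$ in $C^1$ on the concentric
unit balls, uniformly. For the same reason $\mathcal W$ is bounded in $C^1(\R^n)$. Convergence
in $L^2$ then implies \eqref{uniform}.

The set $\mathcal W$ is compact in $L^2$ and equi-Lipschitz, so its elements tend to $0$ at
infinity uniformly. Their maximum, attained at $0$, is bounded below by \eqref{lim} and
$(f_1)$. It follows that $\liminf u_\eps(y_\eps)>0$, and that
$K\abs{f(u_\eps)}\le\frac14Vu_\eps$ on $S_0\setminus B(y_\eps,\ell\eps)$ for $\ell$ large and
$\eps$ small. Outside $\Lambda$, \eqref{sub} follows from the definition of $g_\eps$.
\end{proof}

\subsection{Comparison functions}

\begin{proposition}\label{prop:decay}
There are $C,\nu>0$ such that, for small $\eps$ and all $x\in\Omega$,
\[
 u_\eps(x)\le C\exp\Bigl(-\frac\nu\eps\min\{\dist(x,\Gamma y_\eps),1\}\Bigr)U(x).
\]
\end{proposition}

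\begin{proof}
Fix $\rho\in(0,1)$ such that $B(y,3\rho)\subset S_0$ for all $y\in D$, and write
$r:=\abs{z-y_\eps}$ for $z\in S$. For small $\eps$ we have $H_\eps\le V/2$ on $S_0$. By
\eqref{sub}, $u_\eps$ is a subsolution of
\[
 -\eps^2m^{-1}\operatorname{div}(mA\nabla\,\cdot\,)+V/2
\]
in the annulus $\ell\eps<r<2\rho$. In this annulus, the functions $\psi=e^{\pm\nu_0r/\eps}$
satisfy
\[
 \abs{\eps^2m^{-1}\operatorname{div}(mA\nabla\psi)}\le C(\nu_0^2+\nu_0)\psi,
\]
so they are supersolutions if $\nu_0>0$ is small. As $u_\eps$ is uniformly bounded on
$\Lambda$, the maximum principle gives
$u_\eps\le C(e^{-\nu_0r/\eps}+e^{-\nu_0(2\rho-r)/\eps})$ for $r\le2\rho$. Since
$\inf_\Lambda U>0$, we obtain
\[
 u_\eps<Ce^{-\nu_0r/\eps}U\qquad\text{for }r\le\rho.
\]
By \eqref{Usuper}, \eqref{sub} and Proposition~\ref{prop:comp},
$u_\eps\le Ce^{-\nu_0\rho/\eps}U$ in $\Omega\setminus\Gamma\overline{B(y_\eps,\rho)}$. Since
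$\dist(z,\Gamma y_\eps)\le r$, the conclusion holds with $\nu=\nu_0\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The distance from $\Gamma D$ to $\Omega\setminus\Lambda$ is positive, and $U\le1$. By
Proposition~\ref{prop:decay}, there is $\nu'>0$ such that $u_\eps\le e^{-\nu'/\eps}U\le1$ in
$\Omega\setminus\Lambda$ for small $\eps$. For $x\notin\Lambda$ and $0\le s\le u_\eps(x)$,
assumption $(f_1)$ gives
\[
 K\abs{f(s)}\le CKs^q\le Ce^{-(q-1)\nu'/\eps}KU^{q-1}s\le\tfrac14\eps^2KU^{q-1}s\le H_\eps s
\]
once $\eps$ is small, independently of $x$. Hence $g_\eps(x,u_\eps)=Kf(u_\eps)$ and
$G_\eps(x,u_\eps)=KF(u_\eps)$ in $\Omega$, and $u_\eps$ solves \eqref{eq}. The limits follow
from Proposition~\ref{prop:exist} and Lemma~\ref{lem:sub}. The bound \eqref{decay} follows
from Proposition~\ref{prop:decay} and Lemma~\ref{lem:U}.

(b) Let $u$ be a positive solution, bounded unless $f(s)=s^q$. Then
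$-\Delta u+\eps^{-2}Vu\ge\kappa Ku^q$ for some $\kappa>0$. Thus $(\mathcal G)$ holds with
$\lambda=\eps^{-2}$ and $U=\kappa^{1/(q-1)}u$.
\end{proof}

The proof gives two further facts. If $n=1$, assumption $(f_2)$ can be dropped: one modifies
$f$ above $1+\max_D\zeta$, a level that $u_\eps$ does not reach, by \eqref{uniform} and
\eqref{decay}. If $K\le CV$ in $\Omega$, then $(\mathcal G)$ holds with $U=1$, and $(f_1)$ can
be weakened to $f(s)=o(s)$ in (a). Indeed, the rate in $(f_1)$ was used only in the last
display, which is then replaced by $K\abs{f(s)}\le\frac14Vs$.

\section{The radial case}\label{sec:rad}

For radial potentials on $\R^N\setminus\{0\}$, condition $(\mathcal G)$ splits into one
condition at infinity and one at the origin. Both are integral tests.

\begin{proposition}\label{prop:test}
Let $N\ge3$, $q>1$, and let $V,K\in C(\R^N\setminus\{0\})$ be radial and nonnegative. For
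$\lambda>0$, let $\phi$ be the radial solution of $-\Delta\phi+\lambda V\phi=0$ in
$\abs x\ge1$ with $\phi(1)=1$ and $\phi'(1)=0$, and put
$\tau(r):=\int_r^\infty s^{1-N}\phi(s)^{-2}\,ds$. The inequality
$-\Delta U+\lambda VU\ge KU^q$ has a positive solution outside some ball if and only if
\begin{equation}\label{test1}
 \int_1^\infty K\phi^{q+1}\tau^q\,r^{N-1}\,dr<\infty.
\end{equation}
If $r^2V(r)$ is bounded for $r\ge1$, then \eqref{test1} holds for some $\lambda>0$ if and only
if, for some $\lambda'>0$,
\begin{equation}\label{test2}
 \int_1^\infty K(r)\,r^{N-1-q(N-2)}\exp\Bigl(-\lambda'\int_1^rsV(s)\,ds\Bigr)dr<\infty.
\end{equation}
\end{proposition}

\begin{proof}
By Jensen's inequality, it suffices to consider radial $U$. Write $U=\phi\,z(t)$, where
$t=\tau(r)$. The inequality becomes
\[
 -z''\ge\kappa z^q\ \text{ for small }t>0,\qquad
 \kappa(\tau(r)):=K(r)r^{2N-2}\phi(r)^{q+3},
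\]
and \eqref{test1} says that $\kappa(t)t^q$ is integrable near $0$. If
$\int_0^{t_0}\kappa(t)t^q\,dt\le\frac12$, then
\[
 z(t):=\frac t2+\int_0^t\int_s^{t_0}\kappa(\sigma)\sigma^q\,d\sigma\,ds
\]
satisfies $0<z\le t$ and $-z''=\kappa t^q\ge\kappa z^q$. Conversely, let $z$ be a positive
supersolution. Replacing it by $\Theta(z,t)$, with $\Theta$ as in \eqref{Theta}, we may assume
that $z\le t$. By concavity, $z'\le1$ and $z\ge t/C$ near $0$. Hence
$\kappa t^q\le-Cz''$ is integrable near $0$.

Suppose now that $r^2V\le b$ for $r\ge1$, and put $\Psi(r):=\int_1^rsV(s)\,ds$. The function
$\omega:=r\phi'/\phi$ satisfies
\[
 r\omega'+(\omega+N-2)\omega=\lambda r^2V,\qquad\omega(1)=0,
\]
so $0\le\omega\le\sqrt{\lambda b}$. Integrating against $dr/r$, we find
\[
 \frac{\lambda\Psi-\sqrt{\lambda b}}{N-2+\sqrt{\lambda b}}\le\log\phi\le\frac{\lambda\Psi}{N-2}.
\]
Moreover $\phi$ is nondecreasing and $\phi(2r)\le2^{\sqrt{\lambda b}}\phi(r)$, so $\tau$ is
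comparable to $r^{2-N}\phi^{-2}$. The integrand of \eqref{test1} is thus comparable to
$Kr^{N-1-q(N-2)}\phi^{1-q}$. Since $\lambda/(N-2+\sqrt{\lambda b})\to\infty$ as
$\lambda\to\infty$, the two conditions are equivalent.
\end{proof}

The Kelvin transform gives the tests at the origin. If $r^2V(r)$ is bounded for $r\le1$, the
counterpart of \eqref{test2} is
\[
 \int_0^1K(r)\,r\exp\Bigl(-\lambda'\int_r^1sV(s)\,ds\Bigr)dr<\infty.
\]

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Take $\Omega=\R^N\setminus\{0\}$, $\Gamma=\mathbf O(N)$, $K\equiv1$, $f(s)=s_+^p$ and $q=p$.
Then $n=1$ and, by scaling, $\mathcal M$ is a constant multiple of $M$. If $D$ is a small
segment centred at radius $r^*$, then $(\mathcal M_1)$ or $(\mathcal M_2)$ holds, and $D_0$ is
its centre. Near the origin, $1-\abs x^2$ is a supersolution for every $\lambda$. By
Theorem~\ref{thm:main} and Proposition~\ref{prop:test}, \eqref{test2} implies (ii). Clearly
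(ii) implies (i), and (i) implies \eqref{test2} by Proposition~\ref{prop:test}.

It remains to show that \eqref{test2} is equivalent to (iii). With $\sigma:=N-p(N-2)$, it reads
$\int_1^\infty r^{\sigma-1}e^{-\lambda'\Psi(r)}\,dr<\infty$. This always holds if $\sigma<0$.
If $\sigma\ge0$, it holds for large $\lambda'$ under the corresponding condition in (iii).
Conversely, if the integral is finite, then the monotonicity of $\Psi$ gives
\[
 \lambda'\Psi(R)\ge\log\int_1^Rr^{\sigma-1}\,dr-C.
\]
The right-hand side is $\log\log R-C$ if $\sigma=0$, and $\sigma\log R+O(1)$ if $\sigma>0$.
This proves (iii).
\end{proof}

\end{document}
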